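\documentclass[12pt]{iopart}

\begin{document}

\title[Parity dependent entanglement protected against intensity noise]{Parity dependent entanglement of a trapped ion with high-order protection against laser intensity noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped ion can be driven so that its internal state and its motion end up maximally entangled or disentangled according to the parity of the initial number $N$ of vibrational quanta. In the original scheme, of duration $T$, white laser intensity noise of strength $\tau$ damps this effect with an exponent of order $N^4\tau/T$. We give a sequence of $d+2$ pulses on $d\ge2$ modes which produces the effect exactly for every $N\geq1$. The error in the parity signal is at most $Nv^d+4^{d-1}N^2v^{2d-1}$, where $v\propto\tau/T$ is the variance of one pulse area. The two radial modes of a single ion thus suffice to remove the first order in the noise. The protection extends to the entanglement of the noise-averaged state, needs no measurement, and tolerates thermal auxiliary modes. We also prove that composite sideband pulses cannot remove the first order, and that the order $d$ is optimal for parity readout by couplings which conserve the number of quanta.
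\end{abstract}

\section{Introduction}

Laser cooled ions allow a detailed control of the coupling between a two-level system and a few harmonic oscillators \cite{meek,rmp}. Among the nonclassical phenomena predicted in this setting is the parity dependent entanglement of an ion driven on a two-phonon sideband (see \cite{review} and references therein). If the ion starts with $N\gg1$ vibrational quanta, then at a time proportional to $N$ its internal and external degrees of freedom are almost disentangled for odd $N$, and maximally entangled for even $N$. Maniscalco, Messina, Napoli and Vitali \cite{source} examined this effect in the presence of laser intensity fluctuations, described as in \cite{boni} by a noise strength $\tau$. For $N=9$ they found that it survives up to $\tau\simeq3\cdot10^{-8}$~s. This margin shrinks quickly with $N$: at the revival time $T$, the dominant terms of their signal are damped with the exponent $\pi^2N^4\tau/8T$.

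Several ways of transferring the vibrational parity to the internal state are now available. They use a coupling proportional to the number operator \cite{lutt,choi}, a spin-dependent exchange of quanta between two modes \cite{gan,jeon}, or the Coulomb nonlinearity of two ions followed by a sideband pulse \cite{ding}. Most recently, Ryan {\it et al} \cite{ryan} have designed and demonstrated phase-modulated sideband sequences, which can be optimized numerically to compensate a static intensity error up to a chosen maximum $N$. Composite pulses, however, are effective only against slow noise \cite{kab}. Under the white noise of \cite{source}, all these methods have an error of first order in $\tau$. Higher orders can be reached by intermediate measurements, through majority voting or postselection \cite{xu,xie}, but the fluorescence of an ion disturbs its motion.

In this paper we show that the first order can be removed without measurements. With $d$ vibrational modes, the parity signal and, for $N\ge2d$, the entanglement of the averaged state depart from their ideal values only at order $(\tau/T)^d$. The quanta are first moved out of the initial mode by spin-dependent exchange pulses. A pulse proportional to the number operator then acts on the few quanta left behind. An exact identity shows that the errors of these pulses multiply, while the noise is deposited in vibrational degrees of freedom which do not affect the result. We then prove two lower bounds. The first shows that any resonant red sideband sequence, including those of \cite{ryan}, has an error at least of order $N^2\tau/T$, as long as this quantity is small. The second shows that the exponent $d$ is optimal. Finally we consider an imperfect preparation of the vibrational state.

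The individual couplings we use are known \cite{lutt,gan,jeon}, and two conditional exchanges were used in \cite{gan} to prepare NOON states. The protection of a spin--parity correlation by symmetry was exploited in \cite{singh} against unknown laser phases. The idea closest to ours is the observation of Xuereb {\it et al} \cite{xuereb} that repeated, badly timed swaps still cool a qubit. To our knowledge, the sequence below, its error bounds and the two lower bounds are new.

\section{Parity dependent entanglement from a short pulse sequence}

\subsection{Effective Hamiltonians}

We consider a two-level ion, with states $|\pm\rangle$ and transition frequency $\omega_0$, in a trap with two degenerate radial modes $\hat a$ and $\hat b$ of frequency $\nu$. As in \cite{source}, two beams of opposite phase propagate along the diagonals of the radial plane. They couple to the modes
\begin{equation}
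\hat A=(\hat a+\hat b)/\sqrt2,\qquad \hat B=(\hat b-\hat a)/\sqrt2
\end{equation}
through
\begin{equation}
\hat H=\hbar\Omega\left\{\left[e^{-i\eta(\hat B+\hat B^\dagger)}-e^{-i\eta(\hat A+\hat A^\dagger)}\right]e^{i\phi}\hat\sigma_-+{\rm h.c.}\right\},
\end{equation}
where $\Omega$ is the Rabi frequency, $\eta$ the Lamb--Dicke parameter and $\phi$ the laser phase. We tune the beams to $\omega_0$, rather than to $\omega_0-2\nu$. For $\Omega\ll\nu$ each exponential reduces to its diagonal part, which on a state with $n$ quanta equals $e^{-\eta^2/2}(1-\eta^2n)$ in the Lamb--Dicke regime. The constant terms cancel, and $\hat A^\dagger\hat A-\hat B^\dagger\hat B=\hat a^\dagger\hat b+\hat a\hat b^\dagger$. We thus obtain the {\it exchange} coupling
\begin{equation}
\hat H_{\rm ex}=\hbar g\,\hat\sigma_\phi\,(\hat a^\dagger\hat b+\hat a\hat b^\dagger), \label{hex}
\end{equation}
with $g=\Omega\eta^2e^{-\eta^2/2}$ and $\hat\sigma_\phi=\hat\sigma_x\cos\phi+\hat\sigma_y\sin\phi$. For modes of different frequency, the same Hamiltonian has been realized with a bichromatic field \cite{jeon}.

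Now take one beam along the axis of $\hat a$, and cancel its constant term by a drive which does not couple to the motion, such as a copropagating Raman pair. The same expansion gives the {\it diagonal} coupling
\begin{equation}
\hat H_{\rm diag}=\hbar g\,\hat\sigma_\phi\,\hat n_a,\qquad \hat n_a=\hat a^\dagger\hat a . \label{hdiag}
\end{equation}
Equations (\ref{hex}) and (\ref{hdiag}) define our model. We allow $d-1$ auxiliary modes $\hat b_1=\hat b,\hat b_2,\ldots,\hat b_{d-1}$, each of which can be coupled to $\hat a$ as in (\ref{hex}). The setting of \cite{source} is $d=2$, the axial mode of the same ion gives $d=3$, and larger $d$ requires an ion crystal.

\subsection{Experimental scheme}

Let $|x\rangle$ be the eigenstate of $\hat\sigma_x$ with eigenvalue $1$, and let $|y\rangle$, $|\bar y\rangle$ be the eigenstates of $\hat\sigma_y$ with eigenvalues $1$, $-1$. We fix their phases by $|x\rangle=(|y\rangle+|\bar y\rangle)/\sqrt2$. The initial state is $|x\rangle|N\rangle$, where $|N\rangle$ has $N$ quanta in the mode $\hat a$ and none in the others. We apply the following pulses, whose areas $\int g\,dt$ are denoted by $\theta_1,\ldots,\theta_{d+2}$.
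\begin{enumerate}
\item One exchange pulse between $\hat a$ and each of $\hat b_1,\ldots,\hat b_{d-1}$ in turn, with $\phi=\pi/4$ and nominal area $\pi/2$.
\item A diagonal pulse with $\phi=\pi/4$ and nominal area $\pi/2$.
\item A diagonal pulse with $\phi=\pi/2$ and nominal area $\pi/2$.
\item An exchange pulse between $\hat a$ and $\hat b_1$, with $\phi=\pi/2$ and nominal area $\pi/4$.
\end{enumerate}
The sequence lasts $T=(2d+3)\pi/4g$ and requires no knowledge of $N$. We write $\epsilon_j$ for the deviation of $\theta_j$ from its nominal value.

The measured quantity is the probability $P^N$ of finding the ion in $|y\rangle$. The preparation of $|x\rangle$ and the change of basis before fluorescence detection do not involve the motion. They can be done with microwaves, as in \cite{gan,choi}, and we treat them as ideal.

\subsection{Dynamics}

The evolution can be factorized for arbitrary values of the areas. Introduce the operators
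\begin{equation}
\hat C_\phi=e^{-i\pi\hat\sigma_\phi\hat n_a/2}=(-i\hat\sigma_\phi)^{\hat n_a},\qquad
\hat R_j(\theta)=e^{\theta(\hat a\hat b_j^\dagger-\hat a^\dagger\hat b_j)} .
\end{equation}
The second acts on the motion only. It is the real rotation which sends $\hat a^\dagger$ to $\hat a^\dagger\cos\theta+\hat b_j^\dagger\sin\theta$ and $\hat b_j^\dagger$ to $\hat b_j^\dagger\cos\theta-\hat a^\dagger\sin\theta$.

Since $\hat C_\phi\hat a\hat C_\phi^\dagger=i\hat\sigma_\phi\hat a$ and $\hat\sigma_\phi^2=1$, conjugation by $\hat C_\phi$ removes the spin from the exchange coupling:
\begin{equation}
\hat C_\phi\,\hat\sigma_\phi(\hat a^\dagger\hat b_j+\hat a\hat b_j^\dagger)\,\hat C_\phi^\dagger=i(\hat a\hat b_j^\dagger-\hat a^\dagger\hat b_j).
\end{equation}
Conjugation by $\hat C_\phi^\dagger$ gives the opposite sign. An exchange pulse $\hat S_j(\theta)$ of phase $\phi$ therefore satisfies
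\begin{equation}
\hat C_\phi\hat S_j(\theta)=\hat R_j(\theta)\hat C_\phi,\qquad
\hat S_j(\theta)\hat C_\phi=\hat C_\phi\hat R_j(-\theta). \label{comm}
\end{equation}
Each diagonal pulse is $\hat C_\phi$ times a factor containing its error. We move $\hat C_{\pi/4}$ to the beginning of the sequence with the first of equations (\ref{comm}), and $\hat C_{\pi/2}$ to the end with the second. The evolution operator becomes
\begin{equation}
\hat U=\hat C_{\pi/2}\,\hat R'\,\hat W\,\hat R\,\hat C_{\pi/4}, \label{fact}
\end{equation}
where
\begin{eqnarray}
\hat R=\hat R_{d-1}(\theta_{d-1})\cdots\hat R_1(\theta_1),\qquad \hat R'=\hat R_1(-\theta_{d+2}),\\
\hat W=e^{-i\epsilon_{d+1}\hat\sigma_y\hat n_a}\,e^{-i\epsilon_d\hat\sigma_{\pi/4}\hat n_a}.
\end{eqnarray}
The outer factors in (\ref{fact}) contain no errors, and $\hat R$, $\hat R'$ do not act on the spin. The only operator which is both noisy and spin dependent is $\hat W$. It equals the identity on states with $n_a=0$, and it acts just after $\hat R$ has almost emptied the mode $\hat a$.

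Because $\hat\sigma_{\pi/4}|x\rangle\propto|y\rangle$, the factor $\hat C_{\pi/4}$ leaves the spin in $|x\rangle$ for even $N$ and takes it to $|y\rangle$ for odd $N$. For nominal areas $\hat W=1$, and $\hat R'\hat R$ carries all the quanta into the mode $\hat A$. Up to a global phase, the final state is then
\begin{equation}
|\Psi\rangle=\left\{\begin{array}{ll}|y\rangle|N_+\rangle & N\ {\rm odd},\\
(|y\rangle|N_+\rangle+|\bar y\rangle|N_-\rangle)/\sqrt2\quad & N\ {\rm even},\end{array}\right. \label{ideal}
\end{equation}
where $|N_\pm\rangle=(2^NN!)^{-1/2}(\hat b^\dagger\mp i\hat a^\dagger)^N|0\rangle$ describe opposite circular motions. These two states are orthogonal for $N\ge1$. Hence the ion is exactly disentangled, with $P^N=1$, for odd $N$, and maximally entangled, with $P^N=1/2$, for even $N$.

\section{Influence of laser intensity fluctuations}

We adopt the noise model of \cite{source,boni}, in which the coupling constant fluctuates as a whole. The area accumulated in a time $t$ has a Gamma distribution of mean $gt$ and variance $g^2t\tau$, and disjoint intervals are independent. Our results also hold for the Gaussian approximation to this law. Angular brackets include the average over the areas. For a pulse of nominal area $\pi/2$,
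\begin{equation}
\langle\epsilon^2\rangle=v\equiv\frac{\pi g\tau}{2}=\frac{(2d+3)\pi^2}{8}\,\frac{\tau}{T},\qquad
\langle\epsilon^4\rangle\le4v^2 . \label{mom}
\end{equation}
The inequality follows from the fourth central moment $3v^2(1+2\tau/t)$ of the Gamma law when $g\tau\le1/4$, which we assume unless stated otherwise.

\subsection{Parity signal}

Following \cite{source}, we measure the visibility of the effect by $\Delta P^N=P^N-P^{N+1}$ for odd $N$, whose ideal value is $1/2$.

In the state $\hat R|N\rangle$ each quantum is still in the mode $\hat a$ with probability
\begin{equation}
c^2=\prod_{j=1}^{d-1}\cos^2\theta_j=\prod_{j=1}^{d-1}\sin^2\epsilon_j ,
\end{equation}
so that $n_a$ has a binomial distribution. The last two pulses commute with $\hat\sigma_y$ and do not change $P^N$. For $n_a=n$, the remaining error is a rotation of the spin by $2n\epsilon_d$ about an axis midway between $x$ and $y$. It changes the probability of $|y\rangle$ from $1$ to $1-\frac12\sin^2n\epsilon_d$ for odd $N$, and from $\frac12$ to $\frac12+\frac12\sin^2n\epsilon_d$ for even $N$. We obtain the exact result
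\begin{eqnarray}
\Delta P^N=\frac12-\frac{e_N+e_{N+1}}{2}, \label{dp}\\
e_N=\left\langle\sum_{n=0}^N{N\choose n}c^{2n}(1-c^2)^{N-n}\sin^2n\epsilon_d\right\rangle . \label{en}
\end{eqnarray}
The number $e_N$ has a meaning of its own. If the ion starts in $|-\rangle$ and only the first $d$ pulses are applied, a measurement of $\hat\sigma_z$ reveals the parity of $N$ with error probability $e_N$. This parity readout needs no microwave pulse.

Using $\sin^2n\epsilon_d\le n^2\epsilon_d^2$ and the second moment of the binomial distribution, we have
\begin{equation}
e_N\le\left\langle\epsilon_d^2\left[Nc^2+N(N-1)c^4\right]\right\rangle . \label{gen}
\end{equation}
The errors are independent, so that equation (\ref{mom}) gives $\langle c^2\rangle\le v^{d-1}$ and $\langle c^4\rangle\le(4v^2)^{d-1}$. We arrive at our main estimate, valid for all $N$ and $d\ge2$:
\begin{equation}
e_N\le{\cal E}_N\equiv Nv^d+4^{d-1}N^2v^{2d-1}. \label{main}
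\end{equation}
At fixed $d$, the effect therefore survives for $N\ll(T/\tau)^{d-1/2}$, as compared with $N\ll(T/\tau)^{1/4}$ in \cite{source}.

Equation (\ref{en}) also contains the single-pulse methods. A diagonal pulse alone corresponds to $c=1$ and gives $e_N\simeq N^2v$. An exchange pulse alone corresponds to $d=2$, $\epsilon_2=-\pi/2$ and gives $e_N\simeq Nv$.

Two further consequences follow. First, equation (\ref{gen}) holds for any statistics of the areas. If $|\epsilon_j|\le\epsilon$ for all $j$, as for a static miscalibration, then $e_N\le N\epsilon^{2d}+N^2\epsilon^{4d-2}$. Second, the term $n=0$ in (\ref{en}) vanishes, so that
\begin{equation}
e_N\le N\langle c^2\rangle=N\langle\cos^2\theta_1\rangle^{d-1} \label{nothr}
\end{equation}
with no restriction on $\tau$. Since $\langle\cos^2\theta_1\rangle<1$, a number of modes logarithmic in $N$ restores the parity signal at any noise level.

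As an example take $d=2$ and the values $N=9$, $g=10^5\,{\rm s}^{-1}$ and $\tau=10^{-8}$~s of \cite{source}. The sequence lasts $55\,\mu$s, against about $70\,\mu$s in \cite{source}, and $v=1.57\cdot10^{-3}$. Equation (\ref{main}) gives $e_9+e_{10}<5\cdot10^{-5}$. At $\tau=10^{-7}$~s, well beyond the threshold found in \cite{source}, it still gives $\Delta P^9>0.496$.

\subsection{Entanglement of the averaged state}

A probability of $1/2$ does not prove entanglement, since a classical mixture gives the same value. We therefore study the entanglement of formation $E$ between spin and motion in the averaged state $\bar\rho$. It is measured in bits, and for pure states it reduces to the vibrational entropy. We denote the binary entropy by $H_2$.

For odd $N$, the concavity of the entropy implies that $E$ is at most the entropy of the reduced spin state. This is at most the Shannon entropy of a measurement of $\hat\sigma_y$. Hence
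\begin{equation}
E\le H_2(e_N/2)\qquad(N\ {\rm odd}). \label{eodd}
\end{equation}

For even $N$ the state $\bar\rho$ is mixed already at order $Nv$, so that its overlap with (\ref{ideal}) is not a useful guide. We shall instead identify a vibrational qubit which the noise does not reach.

Let $\hat Q$ project on the states with more quanta in $\hat A$ than in $\hat B$, and let $|\chi_\mu\rangle$ be an orthonormal basis of its range. The operator $(-1)^{\hat n_a}$ interchanges $\hat A$ and $\hat B$, so it maps this range onto an orthogonal subspace. Consequently the vectors
\begin{equation}
|0,\mu\rangle=(-i)^{\hat n_a}|\chi_\mu\rangle,\qquad |1,\mu\rangle=i^{\hat n_a}|\chi_\mu\rangle
\end{equation}
are orthonormal, and
\begin{equation}
\hat C_{\pi/2}|x\rangle|\chi_\mu\rangle=\left(|y\rangle|0,\mu\rangle+|\bar y\rangle|1,\mu\rangle\right)/\sqrt2 .
\end{equation}
Consider the operation which discards the label $\mu$ and sends the complement of these vectors to a fixed qubit state. It acts on the motion only, and so cannot increase $E$. It produces a two-qubit state whose fidelity $F$ with a Bell state is at least the expectation value of $\hat C_{\pi/2}(|x\rangle\langle x|\otimes\hat Q)\hat C_{\pi/2}^\dagger$ in $\bar\rho$.

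Put $|\Xi\rangle=|x\rangle\hat R|N\rangle$. Equation (\ref{fact}) and the triangle inequality give
\begin{eqnarray}
1-F&\le&\left\langle\|(1-|x\rangle\langle x|\otimes\hat Q)\hat R'\hat W\,\Xi\|^2\right\rangle\nonumber\\
&\le&2\left\langle\|(\hat W-1)\Xi\|^2\right\rangle+2\kappa , \label{fid}
\end{eqnarray}
where $\kappa=\langle\|(1-\hat Q)\hat R'\,\Xi\|^2\rangle$. On the subspace $n_a=n$ the norm of $\hat W-1$ is at most $n(|\epsilon_d|+|\epsilon_{d+1}|)$. The first average in the last line is therefore at most $4v\langle n_a^2\rangle\le4{\cal E}_N$.

To estimate $\kappa$, note that in $\hat R'\hat R|N\rangle$ all the quanta occupy one mode, described by a real unit vector. After $\hat R$, the component of this vector along $\hat b_1$ is $\cos\epsilon_1$. The rotation $\hat R'$ takes $\hat b_1$ to a mode at an angle at most $|\epsilon_{d+2}|$ from $\hat A$. Each quantum thus lies outside $\hat A$ with a probability
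\begin{equation}
q\le(|\epsilon_1|+|\epsilon_{d+2}|)^2 .
\end{equation}
The number $M$ of quanta outside $\hat A$ is binomial with parameters $N$ and $q$. If $\hat A$ holds no more quanta than $\hat B$, then $M\ge N/2$. Markov's inequality applied to ${M\choose k}$ gives, for every integer $k$ with $1\le k\le N/2$,
\begin{equation}
\kappa\le{N/2\choose k}^{-1}{N\choose k}\langle q^k\rangle\le{2k\choose k}4^k\langle\epsilon_1^{2k}\rangle . \label{kappa}
\end{equation}
In the last step we used that the ratio of binomial coefficients is largest at $N=2k$. We also used $\langle\epsilon_{d+2}^{2k}\rangle\le\langle\epsilon_1^{2k}\rangle$, which follows from Jensen's inequality because $\epsilon_1$ is distributed as the sum of two independent copies of $\epsilon_{d+2}$. At fixed $k$ one has $\langle\epsilon_1^{2k}\rangle=(2k-1)!!\,v^k[1+O(v)]$.

A two-qubit state with Bell fidelity $F\ge1/2$ has an entanglement of formation at least $H_2(\frac12+\sqrt{F(1-F)})$ \cite{bdsw}. Since $H_2(p)\ge4p(1-p)$, we get $E\ge1-4(1-F)$, an inequality which is trivial for $F<1/2$. With (\ref{fid}) this yields
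\begin{equation}
E\ge1-32\,{\cal E}_N-8\kappa\qquad(N\ {\rm even}). \label{eeven}
\end{equation}
For even $N\ge2d$ we may take $k=d$ in (\ref{kappa}), and the entanglement is then maximal up to terms of order $v^d$. In the example with $\tau=10^{-8}$~s, equation (\ref{eodd}) gives $E<3\cdot10^{-4}$ for $N=9$. For $N=10$, the choice $k=5$ gives $\kappa<3\cdot10^{-6}$ and $E>0.999$.

The diagonal coupling relies on the cancellation of two drives, which must share the same fluctuations. If this cannot be arranged, both diagonal pulses may be omitted at the price of one order. Equation (\ref{fact}) then holds with $\epsilon_d=\epsilon_{d+1}=-\pi/2$, and $\hat W$ is still the identity for $n_a=0$. The probability of $n_a\ne0$ is at most $Nv^{d-1}$, so that (\ref{main}) and (\ref{eeven}) remain true with ${\cal E}_N$ replaced by $Nv^{d-1}$. The three modes of one ion thus give second-order protection with exchange pulses alone.

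\section{Limits to the attainable robustness}

We now ask how small the parity readout error $e_N$ can be made by other choices of pulses, under the same noise.

\subsection{A bound on the loss of purity}

Let $\hbar\hat h(t)$, $0\le t\le T$, be any piecewise constant laser Hamiltonian, restricted to a finite-dimensional invariant subspace. An interval of length $s$ acts for a random time of mean $s$ and variance $s\tau$. On average, a matrix element between two eigenstates of $\hat h$ with eigenvalue difference $\omega$ is multiplied by $e^{s\ell(\omega)}$, where
\begin{equation}
\ell(\omega)=-\frac{\ln(1+i\omega\tau)}{\tau}\qquad{\rm or}\qquad\ell(\omega)=-i\omega-\frac{\omega^2\tau}{2}
\end{equation}
for the Gamma and the Gaussian law respectively. The averaged evolution is a mixture of unitary evolutions. It preserves the trace, the identity and inequalities between operators, and it does not increase the Hilbert--Schmidt norm $\|\cdot\|_2$. Throughout this section we assume that the noise is weak on the scale of a Rabi period, $\tau\|\hat h\|\le1/2$, and that $\tau\le T$.

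Put $\gamma(\omega)=-2\,{\rm Re}\,\ell(\omega)$. For $|\omega|\tau\le1$, the Gamma law has $|d\ell/d\omega|^2\le1$ and $\gamma\ge\tau\omega^2/2$. The Gaussian law has $|d\ell/d\omega|^2\le2$ and $\gamma=\tau\omega^2$. In both cases, if also $|\lambda\omega|\tau\le1$,
\begin{equation}
|\ell(\lambda\omega)-\ell(\omega)|^2\le2(\lambda-1)^2\gamma(\omega)/\tau . \label{ell}
\end{equation}

Let a Hermitian operator given at time $s$ evolve into $\hat X(t)$ under $\hat h$, and into $\hat X_\lambda(t)$ under $\lambda\hat h$. Assume that both Hamiltonians satisfy the weak noise condition, and call the two averaged generators ${\cal L}$ and ${\cal L}_\lambda$. The difference $\hat X_\lambda-\hat X$ evolves under ${\cal L}_\lambda$ with the source term $({\cal L}_\lambda-{\cal L})\hat X$. Its norm is therefore at most the time integral of the norm of the source. Working in the eigenbasis of $\hat h$ and using (\ref{ell}), we find
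\begin{equation}
\|({\cal L}_\lambda-{\cal L})\hat X\|_2^2\le-\frac{2(\lambda-1)^2}{\tau}\,\frac{d}{dt}{\rm Tr}\,\hat X^2 .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}
\|\hat X_\lambda(t)-\hat X(t)\|_2^2\le2(\lambda-1)^2\,\frac{T}{\tau}\left[{\rm Tr}\,\hat X(s)^2-{\rm Tr}\,\hat X(t)^2\right]. \label{pur}
\end{equation}
For $\lambda=0$ one has $\hat X_0(t)=\hat X(s)$, so that a state cannot move without losing purity. Related speed limits for the purity are discussed in \cite{uzdin}.

\subsection{Composite sideband pulses}

A resonant red sideband sequence, with arbitrary phases and amplitudes, confines the ion to the span of $|-\rangle|N\rangle$ and $|+\rangle|N-1\rangle$. We identify these two-dimensional spaces for $N\geq1$ and $N+1$. The two problems then have the same initial state, and their Hamiltonians differ by a constant factor $\lambda$. In the Lamb--Dicke regime $\lambda=\sqrt{1+1/N}$, so that $\lambda-1\le1/2N$.

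If the sequence reads the parity with errors $e_N$ and $e_{N+1}$, the final populations in the two problems differ by $\pm(1-e_N-e_{N+1})$. The left side of (\ref{pur}) is then at least $2(1-e_N-e_{N+1})^2$. The final purity for $N$ is at least $(1-e_N)^2\ge1-2e_N$. It follows that
\begin{equation}
e_N\ge\frac{(1-e_N-e_{N+1})^2}{2(\lambda-1)^2}\,\frac{\tau}{T}\ge2N^2(1-e_N-e_{N+1})^2\,\frac{\tau}{T}. \label{side}
\end{equation}
The first inequality also holds outside the Lamb--Dicke regime, with $\lambda$ the ratio of the exact matrix elements.

This bound applies to the sequences of \cite{ryan}, whatever their order of compensation for static errors. Those sequences have the advantages of being fast and of using one mode, but they cannot remove white noise. With the $T$ and $\tau=10^{-8}$~s of our example, equation (\ref{side}) gives $e_9+e_{10}>2.7\cdot10^{-2}$. This is more than $500$ times our upper bound.

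\subsection{Optimality of the order $d$}

We first establish a general property of the averaged evolution. {\it Let the space have dimension $2r$, let $\hat G$ be a projector of rank $r$, and let the initial state $|\psi\rangle$ satisfy $\|\hat G\psi\|^2\le1/2$. Then}
\begin{equation}
{\rm Tr}[(1-\hat G)\rho(T)]\ge\frac{\zeta^r}{16},\qquad\zeta=\frac{\tau}{512\,r^3\,T}. \label{rank}
\end{equation}
The reason is that every finite displacement of the occupied subspace populates one more direction, with a relative weight of order $\tau/T$, while $\hat G$ has room for only $r$ directions.

To prove (\ref{rank}), set $\delta=1/8r$. We construct increasing times $t_k\le T$ and projectors $\hat\Lambda_k$ of rank $k$ such that
\begin{equation}
\rho(t_k)\ge\zeta^{k-1}\hat\Lambda_k,\qquad\|(1-\hat\Lambda_k)\psi\|\le2(k-1)\delta . \label{ind}
\end{equation}
We start from $t_1=0$ and $\hat\Lambda_1=|\psi\rangle\langle\psi|$. Given $\hat\Lambda_k$, let $\hat X(t)$ be its averaged evolution from time $t_k$. Then $0\le\hat X\le1$, ${\rm Tr}\,\hat X=k$ and $\rho(t)\ge\zeta^{k-1}\hat X(t)$. There are three cases.

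(a) If $k=r+1$, then ${\rm Tr}[(1-\hat G)\hat X(T)]\ge k-r=1$, and (\ref{rank}) follows.

(b) Suppose $k\le r$ and $\|\hat X(T)-\hat\Lambda_k\|_2\le\delta$. Let $|\chi\rangle$ be the unit vector along $(1-\hat G)|\psi\rangle$. By (\ref{ind}),
\[
\|\hat\Lambda_k\chi\|\ge|\langle\chi|\hat\Lambda_k|\psi\rangle|\ge1/\sqrt2-1/4 .
\]
Hence $\langle\chi|\hat X(T)|\chi\rangle\ge(1/\sqrt2-1/4)^2-1/8>1/16$. Since $\zeta\le1$, equation (\ref{rank}) follows again.

(c) Otherwise, by continuity, there is a time $t_{k+1}$ at which $\|\hat X-\hat\Lambda_k\|_2=\delta$. Equation (\ref{pur}) with $\lambda=0$ gives ${\rm Tr}(\hat X-\hat X^2)\ge\delta^2\tau/2T$ at this time. Let $\mu_1\ge\mu_2\ge\ldots$ be the eigenvalues of $\hat X$, and put
\[
u=\sum_{j>k}\mu_j=\sum_{j\le k}(1-\mu_j).
\]
Then ${\rm Tr}(\hat X-\hat X^2)\le2u$, so that
\begin{equation}
\mu_{k+1}\ge\frac{u}{2r}\ge\frac{\delta^2\tau}{8rT}=\zeta .
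\end{equation}
Let $\hat\Lambda_{k+1}$ project on the first $k+1$ eigenvectors. We have $\hat X\ge\zeta\hat\Lambda_{k+1}$, which is the first condition (\ref{ind}) for $k+1$. By Weyl's inequality $\mu_{k+1}\le\delta$, and therefore
\[
\|(1-\hat\Lambda_{k+1})\hat\Lambda_k\|\le\|(1-\hat\Lambda_{k+1})\hat X\|+\|\hat X-\hat\Lambda_k\|\le2\delta .
\]
This gives the second condition. The construction must end in case (a) or (b), which completes the proof.

Consider now any parity readout with a two-level ion and $d$ modes, whose laser Hamiltonians conserve the total number of quanta. It starts from $|s\rangle|N\rangle$, with $|s\rangle$ independent of $N$, and ends with a projective measurement of the spin. Between the pulses we allow noiseless spin rotations and noiseless number-conserving operations on the motion. These can be absorbed into the later Hamiltonians and into the measurement basis, without changing any norm.

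The outcomes `even' and `odd' correspond to orthogonal spin states, so one of them has squared overlap at most $1/2$ with $|s\rangle$. If it is the even one, we apply (\ref{rank}) to $N=0$, where $r=1$. If it is the odd one, we apply it to $N=1$, where $r=d$. In either case
\begin{equation}
\max(e_0,e_1)\ge\frac1{16}\left(\frac{\tau}{512\,d^3\,T}\right)^d . \label{opt}
\end{equation}
The first $d$ pulses of our sequence, of total duration $T$, give $e_0=0$ and $e_1\le(\pi^2d\,\tau/4T)^d$. Thus {\it $d$ is the highest order which any such scheme can achieve for all $N$}.

For schemes of the same type as ours the conclusion holds at each $N$ separately. Suppose the Hamiltonians are diagonal in a fixed spin basis and are linear combinations of the operators $\hat a_i^\dagger\hat a_j$ of the $d$ modes. Suppose also that the spin is prepared and read on the equator of that basis. In each noise realization, the two spin components carry $N$ quanta in two modes with some overlap $-w$. Then $e_N=\langle x_N\rangle/2$, with $x_N=1-{\rm Re}(e^{i\varphi}w^N)$ and $\varphi$ the readout phase.

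Write $w=|w|e^{i\alpha}$ and $\alpha_N=\varphi+N\alpha$. One has $1-|w|\le x_{N+1}$ and $1-\cos\alpha_N\le2x_N$, while
\[
1-\cos\alpha\le2(1-\cos\alpha_N)+2(1-\cos\alpha_{N+1}).
\]
Hence $1-{\rm Re}\,w\le(1-|w|)+(1-\cos\alpha)\le5(x_N+x_{N+1})$. The same pulses read with $\varphi=0$ have $e_0=0$ and $e_1=\langle1-{\rm Re}\,w\rangle/2$. Equation (\ref{opt}) therefore gives, for every $N$,
\begin{equation}
e_N+e_{N+1}\ge\frac1{80}\left(\frac{\tau}{512\,d^3\,T}\right)^d .
\end{equation}

\section{Imperfect preparation of the vibrational state}

Suppose first that the mode $\hat a$ is prepared in a mixture of Fock states with weights $p_m$. The sequence is the same for all $m$, so that
\begin{equation}
P=\frac12+\frac12\sum_{m\,{\rm odd}}p_m+\frac12\sum_m(-1)^mp_me_m .
\end{equation}
Apart from the last term, which is bounded through (\ref{main}), only the probability of the wrong parity matters, and not the spread of $m$. In \cite{source} the weights are $p_m\propto(1-\eta_p)^{(m-N)^2}$, where $\eta_p$ is the preparation efficiency. For $\eta_p=0.9$, $N=9$ and $\tau=10^{-8}$~s we find $\Delta P^9=0.333$. To this accuracy, it is the value that a noiseless device responding to the parity alone would give.

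Suppose next that each auxiliary mode is thermal, with mean occupation $\bar n$. This is a serious imperfection for a single exchange pulse, which reads the joint parity of two modes \cite{jeon} and errs with probability $\bar n/(1+2\bar n)$ even without laser noise. In our sequence, equation (\ref{fact}) is an operator identity, and its first step $\hat C_{\pi/4}$ depends on the parity of the mode $\hat a$ only. Equations (\ref{dp}), (\ref{eodd}) and (\ref{fid}) remain valid with $e_N=\langle\sin^2(n_a\epsilon_d)\rangle$, where $n_a$ is the occupation after $\hat R$.

Now $\hat R^\dagger\hat a\hat R=c\,\hat a+\sqrt{1-c^2}\,\hat f$, where $\hat f$ is a normalized combination of auxiliary modes and is again thermal. At fixed areas this gives
\begin{equation}
\langle n_a^2\rangle\le Nc^2+N^2c^4+\bar n(1+2\bar n+4Nc^2).
\end{equation}
In (\ref{main}) and (\ref{eeven}) it is therefore enough to make the replacement
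\begin{equation}
{\cal E}_N\ \to\ {\cal E}_N+v\bar n\,(1+2\bar n+4Nv^{d-1}).
\end{equation}
The thermal occupation enters the signal only multiplied by the laser noise. For the value $\bar n=0.03$ reported in \cite{jeon}, our example has $e_9,e_{10}<8\cdot10^{-5}$, against about $3\cdot10^{-2}$ for a single noiseless exchange pulse.

It remains to estimate $\kappa$ in this case. We write the thermal state as a Gaussian mixture of coherent states with amplitude vector $\beta$. The operator $\hat M(\hat M-1)\cdots(\hat M-k+1)$ is the normally ordered $k$th power of $\hat M$. For given $\beta$ and given areas, its expectation value is that of the normally ordered $k$th power of
\[
q\hat a^\dagger\hat a+\xi\hat a^\dagger+\xi^*\hat a+\xi_0,\qquad|\xi|\le\sqrt q\,|\beta|,\quad0\le\xi_0\le|\beta|^2 .
\]
Since $|\langle N|\hat a^{\dagger i}\hat a^j|N\rangle|\le N^{(i+j)/2}$, this is at most $(\sqrt{Nq}+|\beta|)^{2k}$. The total number of quanta is at least $N$, so the argument leading to (\ref{kappa}) still applies. With ${N/2\choose k}\ge(N/2k)^k$ it gives
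\begin{equation}
\kappa\le\frac{(2k)^k}{k!}\left\langle\left(\sqrt q+|\beta|/\sqrt N\right)^{2k}\right\rangle=O\left[(v+\bar n/N)^k\right]
\end{equation}
at fixed $d$ and $k\le N/2$. The entanglement for even $N$ thus stays close to its maximum as well.

\section{Conclusions}

We have shown that parity dependent entanglement can be produced exactly, in a time independent of $N$, and protected against white laser intensity noise to an order equal to the number of vibrational modes. For the two-dimensional ion of \cite{source}, a damping exponent of order $N^4\tau/T$ is replaced by an error of order $N(\tau/T)^2+N^2(\tau/T)^3$. The result holds for the entanglement itself and not only for the populations. Single-pulse parity readouts have first-order errors, and we have proved that the same is true of every resonant red sideband sequence. Among number-conserving parity readouts, the order we obtain is the best possible.

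These statements concern the effective Hamiltonians (\ref{hex}) and (\ref{hdiag}) with a fluctuating coupling constant. As in \cite{source}, we have neglected motional heating and corrections to the Lamb--Dicke approximation. Heating is the main limitation in the experiment of \cite{ryan}, and our sequence does not correct it. The lower bound (\ref{opt}) fixes the power of $\tau/T$, but not the best constant or the best dependence on $N$. These remain open, as does the question of what can be gained from couplings which change the number of quanta.

\end{document}
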